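# A short proof of the Brandolese–Karch far-field expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandolese and Karch found the expansion as $|x|\to\infty$ of solutions of $\partial_tu+(-\Delta)^{\alpha/2}u+\nabla\cdot f(u)=0$, $1<\alpha<2$. We derive all three parts of their theorem, including the weighted bounds on which it rests, from one convolution inequality and one geometric series. The same inequality gives their expansion of the self-similar solution, with a smaller remainder and without their restriction on $\alpha$ and $d$.

## 1. The result

Let $d\ge1$, $1<\alpha<2$, $q>1$, and put $n=d+\alpha$. Let $f\in C^1(\mathbb R;\mathbb R^d)$ satisfy

$$|f(r)|\le C_f|r|^q,\qquad |f'(r)|\le C_f|r|^{q-1}.\tag{1}$$

These conditions are equivalent to those of [BK]. Let $p_t$ be the kernel with Fourier transform $e^{-t|\xi|^\alpha}$, and write

$$P=p_1,\qquad K_t=\nabla p_t,\qquad \|g\|_m=\operatorname*{ess\,sup}_{x\in\mathbb R^d}\,(1+|x|)^m|g(x)|.$$

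In particular, $\|\cdot\|_0$ is the supremum norm.

We consider the Cauchy problem

$$\partial_tu+(-\Delta)^{\alpha/2}u+\nabla\cdot f(u)=0,\qquad u(0)=u_0.$$

As in [BK], we start from the standard existence theory [BKW1, DGV, DI]. For $u_0\in L^1\cap L^\infty$, the solution is bounded by $\|u_0\|_0$ and satisfies

$$u(t)=p_t*u_0-\int_0^tK_{t-s}*f(u(s))\,ds.\tag{2}$$

Products of two vectors are scalar products. Below, *solution* means a bounded measurable function satisfying (2). No other property of $u$ is used.

Define

$$D(x)=\frac{c_1x}{|x|^{n+2}},\qquad c_1=\alpha2^{\alpha}\pi^{-(d+2)/2}\sin\frac{\pi\alpha}2\;\Gamma\Big(\frac{n+2}2\Big)\Gamma\Big(\frac\alpha2\Big),$$

and define the remainder $R$ by

$$u(x,t)=p_t*u_0(x)+D(x)\cdot\int_0^t\!\!\int_{\mathbb R^d}(t-s)f(u(y,s))\,dy\,ds+R(x,t).$$

For $k\in\{0,1\}$ put $\mu_k=\min\{qn+k,\,n+2\}$. We name two conditions on $u$ at time $s$:

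- $(B_0)$: $|u(y,s)|\le A\,p_{1+s}(y)$ for all $y$.
- $(B_1)$: $(B_0)$ holds, and $\|\nabla u(s)\|_{n+1}\le A(1+s)$.

**Theorem 1.** *Let $u$ be the solution with $\|u_0\|_n<\infty$. The following estimates hold for all $|x|\ge1$.*

*(i) For every $T>0$, $|R(x,t)|\le C_T|x|^{-\mu_0}$ for $0\le t\le T$.*

*(ii) If also $\|\nabla u_0\|_{n+1}<\infty$, then $|R(x,t)|\le C_T|x|^{-\mu_1}$ for $0\le t\le T$.*

*(iii) Let $k\in\{0,1\}$. If $(B_k)$ holds for all $s>0$ with a fixed $A$, then*

$$|R(x,t)|\le C(1+t)^{2+1/\alpha}|x|^{-\mu_k}\qquad\text{for all }t\ge0.$$

This is [BK, Theorem 2.1]. There, (iii) is stated with a factor $(1+t)^N$ for some $N\le3$. Here $N=2+1/\alpha<3$.

### Previous work

To my knowledge, the original proof is the only previous proof of the full theorem. The closest later work is by Jakubowski and Serafin. For power fluxes with $q\ge1+(\alpha-1)/d$ and nonnegative data, they proved that $u$ is comparable to $p_t*u_0$, and that the ratio tends to $1$ in the far field [JS2]. They also proved that the self-similar solution of any positive mass is comparable to $p_t$ [JS1]. These results do not identify the second term of the expansion.

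### What is new

The contribution is the proof. It replaces the steps of [BK] as follows.

| Step | In [BK] | Here |
|---|---|---|
| Linear estimates | Two lemmas on weighted semigroup bounds | Lemma 2, which also gives the expansion |
| Decay of $u$ | A local nonlinear fixed point in a weighted space, continued by an iterated singular Gronwall inequality | Lemma 3 applied to $u$ and $0$ |
| Decay of $\nabla u$ | A quoted $W^{1,\infty}$ regularity theorem, then a bootstrap whose length diverges as $q\downarrow1$ | Lemma 3 applied to $u$ and a translate of $u$ |
| Remainder | Four integrals, the last estimated in four ways according to the data and to $q$ | Lemma 2 integrated in time, once for all cases |

No lemma of [BK] is used. Section 5 applies Lemma 2 to the self-similar solution and strengthens the other main result of that paper.

The tools are classical. Taylor expansion of $K_t$ and the use of its cancellation are already in [BK]. Cutting a convolution symmetrically at the midpoint is standard for heavy-tailed densities on the line; see Omey [O] and Bingham, Goldie and Omey [BGO]. The exponential time weight is due to Bielecki [Bi]. Series arguments for gradient perturbations of the fractional Laplacian appear in [BJ, JS1].

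### Facts about the kernel

We use the same facts as [BK]. The function $P$ is a smooth radial probability density, $p_t(x)=t^{-d/\alpha}P(t^{-1/\alpha}x)$, and

$$P(x)\asymp(1+|x|)^{-n},\qquad |\nabla^jP(x)|\le C(1+|x|)^{-n-j}\quad(j=1,2),$$

$$\nabla P(x)=-D(x)+O(|x|^{-n-1-\alpha})\quad\text{as }|x|\to\infty.$$

These follow from the classical expansion of the stable density [BG, K] and the identity $\nabla P(x)=-2\pi xP^{(d+2)}(|x|)$ of [BJ]. Here $P^{(d+2)}$ is the radial profile of the density in dimension $d+2$.

Introduce the homogeneous norms

$$[g]_{m,0}=\operatorname*{ess\,sup}|x|^m|g(x)|,\qquad [g]_{m,1}=\operatorname*{ess\,sup}|x|^m\big(|g(x)|+|x||\nabla g(x)|\big).$$

The second is used for Lipschitz functions. We choose representatives so that essential bounds on $|g|$ hold everywhere.

Since $\alpha>1$, the function $|x|^{n+2}|\nabla P(x)+D(x)|$ is bounded on $\mathbb R^d\setminus\{0\}$. Scaling therefore gives, for all $\tau>0$, $x\neq0$ and $k\in\{0,1\}$,

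$$\int K_\tau=0,\qquad \int|y|^k|K_\tau(y)|\,dy\le C\tau^{(k-1)/\alpha},\qquad [K_\tau]_{n+1,1}\le C\tau,\tag{3}$$

$$|K_\tau(x)+\tau D(x)|\le C\tau^{1+1/\alpha}|x|^{-n-2}.\tag{4}$$

## 2. The convolution inequality

**Lemma 2.** *Let $m\ge0$ and $k\in\{0,1\}$. Let $g$ be a bounded scalar or vector function with $(1+|y|)g\in L^1$ and $[g]_{m,k}<\infty$. Then, for $\tau>0$ and $x\ne0$,*

$$\Big|K_\tau*g(x)+\tau D(x)\int g\Big|\le\frac{C\tau}{|x|^{n+2}}\int\big(\tau^{1/\alpha}+|y|\big)|g(y)|\,dy+\frac{C\tau^{(k-1)/\alpha}}{|x|^{m+k}}\,[g]_{m,k},$$

*where $C$ depends only on $d,\alpha,m$.*

*Proof.* Fix $x$ and let $H=\{y:|y|<|x-y|\}$. This is an open half-space containing $0$. By the triangle inequality, $|x-y|\ge|x|/2$ on $H$, and $|y|\ge|x|/2$ off $H$. Put

$$g^x(y)=\mathbf 1_H(y)\,g(x-y)-g(x).$$

We claim that

$$|g^x(y)|\le2^{m+1}[g]_{m,k}\,|y|^k\,|x|^{-m-k}\qquad\text{for all }y.\tag{5}$$

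Off $H$, the left side is $|g(x)|$, and $1\le(2|y|/|x|)^k$. On $H$ with $k=0$, bound the two terms separately. On $H$ with $k=1$, use the mean value inequality in the convex set $x-H$, where $|\nabla g|\le[g]_{m,1}(|x|/2)^{-m-1}$. This proves (5).

The map $y\mapsto x-y$ exchanges $H$ and its complement, up to a hyperplane. Hence, using $\int K_\tau=0$,

$$\begin{aligned}K_\tau*g(x)&=\int_HK_\tau(x-y)g(y)\,dy+\int_HK_\tau(y)g(x-y)\,dy\\&=K_\tau(x)\int g+\int (K_\tau)^x\,g+\int K_\tau\,g^x.\end{aligned}$$

Apply (4) to the first term. By (3), and by (5) for $K_\tau$ with indices $(n+1,1)$, the second term is at most $C\tau|x|^{-n-2}\int|y||g|$ in modulus. By (3), and by (5) for $g$, the third is at most $C\tau^{(k-1)/\alpha}|x|^{-m-k}[g]_{m,k}$. ∎

Lemma 2 contains the two weighted bounds that we need. For $0<\tau\le T$,

$$\|K_\tau*g\|_m\le C_T\,\tau^{-1/\alpha}\|g\|_m\qquad(m=0,\ n,\ n+1),\tag{6}$$

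$$\|K_\tau*g\|_{n+1}\le C_T\big(\|g\|_n+\|\nabla g\|_{n+1}\big).\tag{7}$$

Indeed, the case $m=0$ and the region $|x|\le1$ are covered by $|K_\tau*g|\le C\tau^{-1/\alpha}\|g\|_0$ and $|K_\tau*g|=|p_\tau*\nabla g|\le\|\nabla g\|_0$. Since $n>d+1$, we have $\int(1+|y|)|g|\le C\|g\|_n$. So for $|x|\ge1$, Lemma 2 gives

$$|K_\tau*g(x)|\le C_T\|g\|_n|x|^{-n-1}+C\tau^{(k-1)/\alpha}[g]_{m,k}|x|^{-m-k}.$$

Take $k=0$ for (6), and $(m,k)=(n,1)$ for (7).

## 3. The geometric series

The next lemma says that two solutions are as close at infinity as their linear evolutions.

**Lemma 3.** *Let $u,v$ be solutions with bounded data $u_0,v_0$, and suppose $|u|,|v|\le B$. For $m\in\{n,n+1\}$ and $T>0$,*

$$\sup_{0<t\le T}\|u(t)-v(t)\|_m\le C\sup_{0<t\le T}\|p_t*(u_0-v_0)\|_m,$$

*where $C$ depends only on $d,\alpha,f,B,T$.*

*Proof.* Put $w=u-v$, $z(t)=p_t*(u_0-v_0)$ and $a=\int_0^1f'(v+\theta w)\,d\theta$. Then $f(u)-f(v)=aw$ and $|a|\le L:=\max_{|r|\le B}|f'(r)|$. By (2), $w=z+Vw$, where $V$ is the linear operator

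$$V\varphi(t)=-\int_0^tK_{t-s}*\big(a(s)\varphi(s)\big)\,ds.$$

Let $N_j(\varphi)=\sup_{0<t\le T}e^{-\lambda t}\|\varphi(t)\|_j$. By (6), for both $j=0$ and $j=m$,

$$N_j(V\varphi)\le C_TL\Big(\int_0^\infty e^{-\lambda\tau}\tau^{-1/\alpha}\,d\tau\Big)N_j(\varphi)\le\tfrac12N_j(\varphi)$$

once $\lambda$ is large, because $\alpha>1$. Since $w$ is bounded, the case $j=0$ shows that $V^iw\to0$ uniformly. Thus $w=\sum_{i\ge0}V^iz$. The case $j=m$ now gives $N_m(w)\le2N_m(z)$. ∎

The proof does not assume that $\|w(t)\|_m$ is finite. This is why no existence theory in weighted spaces is needed.

## 4. Proof of Theorem 1

**Step 1. On each interval $(0,T]$, the hypothesis of (i) implies $(B_0)$, and that of (ii) implies $(B_1)$, with $A=A(T)$.**

Since $|u_0|\le CP$, we have $|p_t*u_0|\le Cp_{1+t}$. Also $p_{1+t}(x)\asymp(1+|x|)^{-n}$ uniformly for $0\le t\le T$. Lemma 3 with $v=0$ and $m=n$ therefore gives $(B_0)$.

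Now suppose $\|\nabla u_0\|_{n+1}<\infty$, and let $|h|\le1$. Since $\nabla(p_t*u_0)=K_t*u_0$, the mean value inequality and (7) give

$$\|p_t*(u_0(\cdot+h)-u_0)\|_{n+1}\le2^{n+1}|h|\,\|K_t*u_0\|_{n+1}\le C_T|h|.$$

The translate $v=u(\cdot+h,\cdot)$ is a solution with the same supremum norm as $u$. Lemma 3 with $m=n+1$ gives

$$\|u(\cdot+h,t)-u(\cdot,t)\|_{n+1}\le C_T|h|,$$

with $C_T$ independent of $h$. So $u(t)$ is Lipschitz and $\|\nabla u(t)\|_{n+1}\le C_T$. This gives $(B_1)$.

**Step 2. If $(B_k)$ holds for $0<s\le t$, then**

$$|R(x,t)|\le C(1+t)^{2+1/\alpha}|x|^{-\mu_k}\quad(|x|\ge1),\qquad C=C(d,\alpha,q,C_f,A).\tag{8}$$

Put $\sigma=(1+t)^{1/\alpha}\ge1$ and $g_s=f(u(s))$. By (2),

$$R(x,t)=-\int_0^t\Big(K_{t-s}*g_s(x)+(t-s)D(x)\cdot\int g_s\Big)ds.$$

We bound the two quantities that enter Lemma 2. First, (1) and $(B_0)$ give $|g_s|\le Cp_{1+s}$. Since $P$ has a finite first moment,

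$$\int(\sigma+|y|)\,|g_s(y)|\,dy\le C\sigma.\tag{9}$$

Second, let $\delta=\min\{(q-1)n,\,2-k\}$, so that $n+\delta+k=\mu_k$. Condition $(B_k)$ gives

$$[u(s)]_{n,k}\le C\sigma^\alpha,\qquad |u(y,s)|\le C\min\{1,\sigma/|y|\}^n.$$

The latter implies $|u(y,s)|^{q-1}\le C(\sigma/|y|)^\delta$. By (1), and the chain rule when $k=1$,

$$[g_s]_{n+\delta,k}\le C\sigma^\delta[u(s)]_{n,k}\le C\sigma^{\alpha+2-k}.\tag{10}$$

Apply Lemma 2 with $m=n+\delta$ and $\tau=t-s\le\sigma^\alpha$. By (9) and (10), for $|x|\ge1$,

$$|R(x,t)|\le\frac{C\sigma}{|x|^{n+2}}\int_0^t\tau\,d\tau+\frac{C\sigma^{\alpha+2-k}}{|x|^{\mu_k}}\int_0^t\tau^{(k-1)/\alpha}\,d\tau\le\frac{C\sigma^{2\alpha+1}}{|x|^{\mu_k}}.$$

This is (8).

Step 2 proves (iii). Steps 1 and 2 together prove (i) and (ii). ∎

## 5. The self-similar solution

Let $q=1+(\alpha-1)/d$ and $f(r)=b\,r|r|^{q-1}$ with $b\in\mathbb R^d$. For each $M>0$, Biler, Karch and Woyczyński [BKW2] constructed a nonnegative self-similar solution

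$$u_M(x,t)=t^{-d/\alpha}U(t^{-1/\alpha}x)$$

with initial datum $M\delta_0$. It satisfies (2) with $Mp_t$ in place of $p_t*u_0$.

**Theorem 4.** *Suppose that $0\le U\le AP$. Then, as $|x|\to\infty$,*

$$U(x)=MP(x)+\frac{c_1\alpha^2}{\alpha+1}\Big(\int U^q\Big)\frac{b\cdot x}{|x|^{n+2}}+O\big(|x|^{-\min\{qn+1,\;n+2\}}\big).$$

Under the same hypothesis on $U$, [BK, Theorem 2.4] has $qn$ in place of $qn+1$, and assumes $qn>n+1$. For $d=1$, that assumption means $\alpha>\sqrt2$. The last remark of [BK] suggests removing it by means of a gradient estimate for $u_M$, which is left unproved there. Our argument needs no such estimate. By [JS1, Theorem 1.1], the hypothesis $U\le AP$ holds for every $M>0$.

*Proof.* For a vector field $G$, set

$$G_s(y)=s^{-(n-1)/\alpha}G(s^{-1/\alpha}y),\qquad \mathcal TG=-\int_0^1K_{1-s}*G_s\,ds.$$

Since $dq=n-1$, equation (2) at $t=1$ says that $W:=U-MP$ equals $\mathcal T(f(U))$.

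Let $G$ be bounded, with $[G]_{m,k}<\infty$ for some $m\ge n$. For $0<s\le1$, scaling gives

$$\int G_s=s^{1/\alpha-1}\int G,\qquad\int(1+|y|)|G_s|\le Cs^{1/\alpha-1},\qquad[G_s]_{m,k}\le[G]_{m,k}.$$

Integrate Lemma 2 in $s$, using $\int_0^1(1-s)s^{1/\alpha-1}ds=\alpha^2/(\alpha+1)$. We obtain

$$\mathcal TG(x)=\frac{\alpha^2}{\alpha+1}D(x)\cdot\int G+O\big(|x|^{-\min\{m+k,\;n+2\}}\big).\tag{11}$$

The choice $G=f(U)$, $(m,k)=(qn,0)$ already proves [BK, Theorem 2.4].

For the improvement, put $\varepsilon=(q-1)n>0$. Suppose that $\|W\|_\beta<\infty$ for some $\beta\in[n,n+1]$; this is true for $\beta=n$. By (1) and the bounds on $P$ and $\nabla P$,

$$[f(MP)]_{qn,1}<\infty,\qquad [f(U)-f(MP)]_{\beta+\varepsilon,0}<\infty.$$

Apply (11) to these two fields and add. Since $\beta+\varepsilon\le qn+1$,

$$W(x)=\frac{\alpha^2}{\alpha+1}D(x)\cdot\int f(U)+O\big(|x|^{-\min\{\beta+\varepsilon,\;n+2\}}\big).\tag{12}$$

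As $W$ is bounded and $|D(x)|=c_1|x|^{-n-1}$, we may now replace $\beta$ by $\min\{\beta+\varepsilon,n+1\}$. After finitely many steps $\beta=n+1$, and (12) is then the assertion. ∎

## References

[BG] R. M. Blumenthal, R. K. Getoor, *Some theorems on stable processes*, Trans. Amer. Math. Soc. 95 (1960), 263–273.

[BGO] N. H. Bingham, C. M. Goldie, E. Omey, *Regularly varying probability densities*, Publ. Inst. Math. (Beograd) 80(94) (2006), 47–57.

[Bi] A. Bielecki, *Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires*, Bull. Acad. Polon. Sci. Cl. III 4 (1956), 261–264.

[BJ] K. Bogdan, T. Jakubowski, *Estimates of heat kernel of fractional Laplacian perturbed by gradient operators*, Comm. Math. Phys. 271 (2007), 179–198.

[BK] L. Brandolese, G. Karch, *Far field asymptotics of solutions to convection equation with anomalous diffusion*, J. Evol. Equ. 8 (2008), 307–326; arXiv:0801.1884. Numbering follows the arXiv version.

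[BKW1] P. Biler, G. Karch, W. A. Woyczyński, *Asymptotics for conservation laws involving Lévy diffusion generators*, Studia Math. 148 (2001), 171–192.

[BKW2] P. Biler, G. Karch, W. A. Woyczyński, *Critical nonlinearity exponent and self-similar asymptotics for Lévy conservation laws*, Ann. Inst. H. Poincaré Anal. Non Linéaire 18 (2001), 613–637.

[DGV] J. Droniou, T. Gallouët, J. Vovelle, *Global solution and smoothing effect for a non-local regularization of a hyperbolic equation*, J. Evol. Equ. 3 (2003), 499–521.

[DI] J. Droniou, C. Imbert, *Fractal first-order partial differential equations*, Arch. Ration. Mech. Anal. 182 (2006), 299–331.

[JS1] T. Jakubowski, G. Serafin, *Stable estimates for source solution of critical fractal Burgers equation*, Nonlinear Anal. 130 (2016); arXiv:1507.07695.

[JS2] T. Jakubowski, G. Serafin, *Pointwise estimates for solutions of fractal Burgers equation*, J. Differential Equations 261 (2016); arXiv:1508.00370.

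[K] V. Kolokoltsov, *Symmetric stable laws and stable-like jump-diffusions*, Proc. London Math. Soc. 80 (2000), 725–768.

[O] E. Omey, *Asymptotic properties of convolution products of functions*, Publ. Inst. Math. (Beograd) 43(57) (1988), 41–57.
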